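\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Zl}{\overline{\mathbb Z}_\ell}
\newcommand{\Gad}{G_{\mathrm{ad}}}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\begin{document}

\title{Physical Rigidity of Kloosterman Sheaves in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an almost simple group and $p$ any prime. We prove that a simple
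wild parameter at $\infty$ and a regular tame monodromy at $0$ come from
exactly one $\ell$-adic $G$-local system on $\Gm$ over $\overline{\F}_p$. In
particular, the Kloosterman sheaves of Heinloth, Ng\^o and Yun are physically
rigid in every characteristic, as they conjectured.

\noindent{\bf Mathematics Subject Classification:} 14F20, 14D15, 11F80.
\end{abstract}

\section*{Introduction}

Throughout, $k$ is an algebraic closure of $\F_p$ and $\ell\ne p$ is a prime.
Let $\pi$ be the fundamental group of $\Gm$ over $k$, with inertia groups $I_0$
at $0$ and $I$ at $\infty$. Fix $\gamma\in I_0$ generating the tame quotient of
$I_0$. Let $G$ be an almost simple group over $\Ql$ with Lie algebra $\g$, rank
$r$, Weyl group $W$ and Coxeter number $h$, so that $\dim\g=r(h+1)$. A
{\it $G$-local system} on $\Gm$ is a continuous homomorphism
$\varphi:\pi\to G(\Ql)$ up to conjugacy. It is {\it physically rigid} if it is
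determined by the conjugacy classes of $\varphi|_{I_0}$ and $\varphi|_I$. For
irreducible local systems with group $\mathrm{SL}_n$, Katz \cite[5.0.2]{K3}
derives physical rigidity from the vanishing of $H^1(\mathbb P^1,j_*\g)$, where
$j:\Gm\hookrightarrow\mathbb P^1$. For other groups this vanishing is not
sufficient in general; see \cite[\S1.1]{XY}.

Following Gross and Reeder \cite{GR}, we call a continuous homomorphism
$\rho:I\to G(\Ql)$ a {\it simple wild parameter} if
$$\g^I=0\quad\text{and}\quad \Sw(\g)=r.$$
In \cite{HNY}, Heinloth, Ng\^o and Yun attach a Kloosterman $G$-local system
$\mathrm{Kl}_G(\phi)$ to each affine generic character $\phi$. It is tame at
$0$ with regular unipotent monodromy. For every $p$, its monodromy at $\infty$
is a simple wild parameter (\cite[Theorem 2]{HNY},
\cite[Corollary 4.5.9]{XZ}). They conjecture that it is physically rigid
\cite[Conjecture 7.1]{HNY}. For the classical Kloosterman sheaves this is proved
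in \cite[8.7]{K2}.

Xu and Yi \cite{XY} recently proved the conjecture for $\mathrm{Kl}_G(\phi)$
when $p\nmid|W|$. They pass to $p$-adic companions and use the rigidity of the
Frenkel--Gross connection, due to Yi and generalized by Chen--Yi and
Hohl--Jakob. Their hypothesis forces wild inertia into a maximal torus. It
excludes $p=2$ for every group, and $p=2,3,5,7$ for $E_8$. We remove the
hypothesis, and we allow any regular monodromy at $0$. Our main result is the
following.

\begin{theorem}\label{main}
Let $p$ be any prime and $G$ any almost simple group. Let $\rho:I\to G(\Ql)$ be
a simple wild parameter, and let $\tau:I_0\to G(\Ql)$ be a continuous tame
homomorphism such that $\tau(\gamma)$ is regular.

(i) There exists a $G$-local system on $\Gm$ whose restrictions to $I_0$ and
$I$ are conjugate to $\tau$ and $\rho$.

(ii) This local system is unique.

(iii) In particular, $\mathrm{Kl}_G(\phi)$ is physically rigid.
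\end{theorem}

Regularity of $\tau(\gamma)$ is necessary, by Lemma \ref{basic}. Thus (ii) also
gives the rigidity of every twisted sheaf $\mathrm{Kl}_G(\phi,\chi)$ of
\cite{HNY} whose monodromy at $\infty$ is simple wild.

We show that the number of such local systems does not depend on $\tau$.
Deforming with the monodromy at $\infty$ fixed, we can replace $\tau$ by any
class congruent to it modulo $\ell$. Companions then let us change $\ell$. So
it suffices to treat one $\tau$, and we choose one for which Katz's Euler
characteristic argument applies or the monodromy is visibly finite.
Deformations with fixed local monodromy are studied for $\mathrm{GL}_n$ by Fu
\cite{F}. Alternating congruences with changes of the prime is the method of
Khare and Wintenberger \cite{KW}. Counting rigid local systems through their
companions is due to Esnault and Groechenig \cite{EG}, and for general groups
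to Klevdal and Patrikis \cite{KP}.

We collect local facts in \S1 and carry out the reduction in \S2. We treat the
classical groups in \S3 and the exceptional groups in \S4 and \S5.

\section{Simple wild parameters}

Until the last proof of the paper, $G$ is simply connected and $\rho$ is a
simple wild parameter. An {\it extension} of $\rho$ is a $G$-local system that
is tame at $0$ and whose restriction to $I$ is conjugate to $\rho$. For a
representation $V$ of $G$, write $V_\varphi$ for the $\pi$-module defined by
$\varphi$. If $U$ is a semisimple $\pi$-module that is tame at $0$, the
Grothendieck--Ogg--Shafarevich formula gives
\begin{equation}\label{chi}
\chi(U):=\dim U^\gamma+\dim U^I-\Sw(U)
=2\dim U^\pi-\dim H^1(\mathbb P^1,j_*U).
\end{equation}
The last term is even if $U$ is orthogonal.

Let $I^+$ be the wild inertia group, and let $\sigma\in I$ generate $I/I^+$.
The group $\rho(I^+)$ is finite, so a power of $\rho(\sigma)$ lies in the
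centralizer of $\rho(I)$, which is finite. Hence $\rho(I)$ is finite. The
identity component $S$ of the centralizer of $\rho(I^+)$ is reductive, and
$\sigma$ fixes no nonzero vector in its Lie algebra. So $S$ is a torus, and
\begin{equation}\label{onto}
x\mapsto x\sigma(x)^{-1}\text{ is an isogeny of }S.
\end{equation}

Let $\Gamma$ and $P$ be the images of $I$ and $I^+$ in $\Gad$. By the theorem
of Katz and Gabber \cite{K1}, any finite quotient of $I$ is the group of a
Galois cover of $\Gm$ that is tame at $0$ and has that quotient as inertia
group at $\infty$. In particular $\rho$ has an extension $\varphi_0$ with image
$\rho(I)$. Let $t\in\Gamma$ be the image of $\varphi_0(\gamma)$. Then
$\Gamma=P\rtimes\langle t\rangle$.

\begin{lemma}\label{basic}
Let $\varphi$ be an extension of $\rho$. Then every $V_\varphi$ is semisimple,
and $\varphi(\gamma)$ is regular. For every $\Gamma$-stable $U\subset\g$ we have
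$\Sw(U)=\dim U^t$. If $U$ is a semisimple subalgebra, this is the number of
orbits of $t$ on the nodes of its Dynkin diagram.
\end{lemma}

\begin{proof}
A finite group with finite centralizer lies in no proper parabolic subgroup.
So the Zariski closure of $\varphi(\pi)$ is reductive. By (\ref{chi}), every
summand $U$ of $\g_\varphi$ satisfies $\dim U^\gamma\le\Sw(U)$. As
$\dim\g^\gamma\ge r$, these are all equalities. Apply this to $\varphi_0$. For
the last assertion, $U^t$ is abelian because $t$ is regular. So its dimension
is its rank, which is the number of orbits.
\end{proof}

Let $\lambda$ be the largest slope of $\g$, and let $Z\subset\Gamma$ be the last
nontrivial ramification group. It is elementary abelian and central in $P$. A
nontrivial semisimple element of $\Gad$ acts nontrivially on at least $2r$ root
spaces, so $\lambda\le1/2$.

\begin{lemma}\label{denom}
(i) In a representation of $\Gamma$ with a single slope, the dimension of each
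irreducible $P$-constituent is divisible by the $p$-part of the denominator of
the slope.

(ii) The length of the $t$-orbit of a nontrivial character of $Z$ is divisible
by the prime-to-$p$ part of the denominator of $\lambda$.

The same holds for any finite quotient of $I$ in place of $\Gamma$.
\end{lemma}

\begin{proof}
An irreducible representation of $\Gamma$ has a number of $P$-constituents
prime to $p$, all of the same dimension. Its Swan conductor is an integer. This
gives (i). If a character of $Z$ has orbit length $c$, then some
$t^c$-invariant irreducible character of $P$ lies over it \cite[13.28]{I}.
Extend this to $P\langle t^c\rangle$ and induce. We get a representation of
slope $\lambda$ whose dimension is $c$ times a power of $p$. This gives (ii).
\end{proof}

\begin{lemma}\label{rational}
Let $\m\subset\g$ be a $\Gamma$-stable semisimple subalgebra generated by its
wild part. Suppose its only nonzero slope is $1/n$, with $p\nmid n$. Then the
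image of $\Gamma$ in $\Aut(\m)$ is the group of the cover
$$u^n=x,\qquad y_b^p-y_b=bu\quad(b\in B),$$
for a finite $\mu_n$-stable subgroup $B\subset k$. This cover has genus $0$.
The image of $P$ is dual to $B$, and the eigenvalues of $t$ on it are the
$\zeta^{p^i}$ for a primitive $n$-th root of unity $\zeta$.
\end{lemma}

\begin{proof}
A wild irreducible constituent $U$ of $\m$ is induced from the stabilizer of a
character of the last ramification group of the image. The index $c$ of this
stabilizer is a multiple of $n$ by Lemma \ref{denom}. We have
$\dim U/n=\dim U^t\le\dim U/c$. So $c=n$ and $t^n$ is trivial on $U$, hence on
$\m$. After adjoining $u$ we have a $p$-extension whose only jump is $1$. It is
given by the stated equations.
\end{proof}

For a nonzero $\Gamma$-stable semisimple subalgebra $\n$, put
$a(\n)=\dim\n/\Sw(\n)$.

\begin{lemma}\label{dich}
Let $\m\subset\g$ be a $\Gamma$-stable simple subalgebra. Put $d=\Sw(\m)$ and
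$h_\m=(\dim\m-\rk\m)/d$, and assume $h_\m>\rk\m$. Let $\kappa$ be the largest
slope of $\m$, and let $\m_1$ be the reductive subalgebra on which the slopes
are less than $\kappa$.

(i) If $\n=[\m_1,\m_1]\ne0$, then $a(\n)>h_\m$.

(ii) If $\m_1$ is abelian, then it is tame and $\kappa=d/(\dim\m-\dim\m_1)$.
Moreover $\m_1$ is zero, or a Cartan subalgebra, or the center of a Levi
subalgebra whose derived algebra $\n$ satisfies $a(\n)=1/\kappa>h_\m$.
\end{lemma}

\begin{proof}
(i) Let $z$ be the dimension of the center of $\m_1$. Since $\kappa>1/a(\n)$,
$$d\ge\Sw(\n)+\kappa(\dim\m-\dim\n-z)>(\dim\m-z)/a(\n).$$
(ii) Here $\kappa\le1/h_\m$, so every stable subspace of dimension at most
$\rk\m$ is tame. This applies to the center of the centralizer of $\m_1$, which
therefore equals $\m_1$. The derived algebra of the centralizer has the single
slope $\kappa$.
\end{proof}

\begin{lemma}\label{twist}
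Let $\eta$ be a character of $I$ with values in the center of $G$. If $\eta$ is
tame, then $\rho\eta$ is conjugate to $\rho$. If $\eta$ has $p$-power order and
$\rho\eta$ is conjugate to $\rho$, then $\eta=1$.
\end{lemma}

\begin{proof}
The $p$-group $\rho(I^+)$ normalizes a maximal torus $T$ \cite{BS}. The
component group of $T^{\rho(I^+)}$ is a $p$-group, so central elements of order
prime to $p$ lie in $S$. Now (\ref{onto}) gives the first assertion. In the
second, $\eta$ factors through $\Gamma$. Its slope is then an integer at most
$1/2$.
\end{proof}

\section{Deformation and change of the prime}

Regard $G$ as a split group over $\mathbb Z$, and let $\theta:G\to\mathbb A^r$
be given by the fundamental characters. In every characteristic, $\theta$ is
smooth at regular elements, and each geometric fiber contains exactly one
regular class \cite{St}. Let $\nu_\ell(\rho,a)$ be the number of extensions
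$\varphi$ of $\rho$ with $\theta(\varphi(\gamma))=a$.

A character of $I$ of $p$-power order extends to $\pi_1(\mathbb A^1)$. So by
Lemma \ref{twist}, $\nu_\ell(\rho,a)$ depends only on the conjugacy class of
$\rho_{\mathrm{ad}}:I\to\Gad$. It is also unchanged by the {\it translations}
$x\mapsto cx$ of $\Gm$.

\begin{proposition}\label{deform}
If $a,b\in\Zl^{\,r}$ have the same reduction, then
$\nu_\ell(\rho,a)=\nu_\ell(\rho,b)$.
\end{proposition}

\begin{proof}
Let $\varphi$ be an extension over $a$. After conjugation it takes values in
$G(\mathcal O)$, where $\mathcal O$ is the ring of integers of a finite
extension of $\mathbb Q_\ell$, which we enlarge as needed. The
semisimplification of its reduction $\bar\varphi$ is independent of choices
\cite[\S4]{BHKT}. Write $\bar\g$ for the reduction of $\g$.

The centralizer of $\varphi(I^+)$ is smooth over $\mathcal O$, and its fibers
have reductive identity components \cite[A.8.10, A.8.12]{CGP}. So its identity
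component is a torus over $\mathcal O$, and (\ref{onto}) holds on the special
fiber $\bar S$. Hence the centralizer of $\bar\varphi$ is a finite group scheme.

Suppose $\bar\varphi(I)$ lies in a proper parabolic subgroup $Q$. Then
$\bar\varphi(I^+)$ lies in a Levi factor $L$, and
$Z(L)^\circ\subset\bar S\subset L$. By (\ref{onto}), every character of $Q$ is
trivial on $\bar S$. This is false for the sum of the roots in the unipotent
radical. So $\bar\varphi$ is irreducible, and its conjugacy class depends only
on that of $\varphi$.

Let $R$ pro-represent the functor of all lifts of $\bar\varphi$. Lifts are
automatically tame at $0$. We have $H^2(\pi,\bar\g)=0$ \cite[Lemma 2.1]{F}, so
$R$ is a power series ring over $\mathcal O$. The number of variables is
$$\dim Z^1(\pi,\bar\g)=\dim\g+\Sw(\bar\g)=\dim\g+r.$$
The map $H^1(\pi,\bar\g)\to H^1(I_0,\bar\g)$ is surjective, because
$H^2(\mathbb A^1,j_*\bar\g)=0$. Hence
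$Z^1(\pi,\bar\g)\to Z^1(I_0,\bar\g)=\bar\g$ is surjective. So evaluation at
$\gamma$ is a formally smooth map, of relative dimension $r$, from
$\operatorname{Spf}R$ to the completion of $G$ at $\bar\varphi(\gamma)$.

The formal centralizer of $\bar\varphi(\gamma)$ acts on the closed fiber of
this map, and the stabilizer of $\bar\varphi$ is finite. So this centralizer
has dimension at most $r$, that is, $\bar\varphi(\gamma)$ is regular. It
follows that the lifts with $\theta$-value $b$ at $\gamma$ are represented by a
power series ring $R_b$ in $\dim\g$ variables.

Choose such a lift $\varphi_b$. Its orbit map, from the formal group of $G$ to
$\operatorname{Spf}R_b$, has finite closed fiber and is therefore finite. Source
and target are integral of the same dimension, so the map is surjective. Thus
\begin{equation}\label{unique}
\text{all lifts of $\bar\varphi$ over $b$ are conjugate under }
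\ker\big(G(\Zl)\to G(\overline{\F}_\ell)\big).
\end{equation}
Since $p\ne\ell$, we may conjugate $\varphi_b$ to agree with $\varphi$ on $I^+$.
Then $\varphi_b(\sigma)\varphi(\sigma)^{-1}$ centralizes $\varphi(I^+)$ and
reduces to $1$, so it lies in $S$. By (\ref{onto}), $\varphi_b$ is an extension
of $\rho$. Therefore the extensions over $a$ and those over $b$ are in
bijection with the same set of residual classes.
\end{proof}

Fix an embedding $\overline{\mathbb Q}\subset\Ql$ for each $\ell\ne p$. As
$\rho(I)$ is finite, we may take it inside $G(\overline{\mathbb Q})$. Let
$\mathcal R$ be the set of conjugacy classes of homomorphisms
$\rho':I\to G(\overline{\mathbb Q})$ with finite image that have the same trace
as $\rho$ in every representation of $G$. These are simple wild parameters with
the same kernel as $\rho$, so $\mathcal R$ is finite.

\begin{proposition}\label{comp}
Let $s\in G(\overline{\mathbb Q})$ have finite order prime to $p$. Then
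$\sum_{\rho'\in\mathcal R}\nu_\ell(\rho',\theta(s))$ is independent of $\ell$.
\end{proposition}

\begin{proof}
Let $\varphi$ be counted by the sum, and take it integral. Choose a Frobenius
element $F$ of $\pi_1(\mathbb G_{m,\F_q})$ normalizing $I_0$. After replacing
$q$ by a power, conjugation by $F$ fixes $\bar\varphi$, and $s^q=s$. By
(\ref{unique}), $\varphi(FgF^{-1})=x\varphi(g)x^{-1}$ for some $x$ in a compact
subgroup. So $\varphi$ extends continuously to $\pi_1(\mathbb G_{m,\F_q})$. The
geometric monodromy group has semisimple identity component \cite[1.3.9]{D2}.
Its centralizer is finite, so the arithmetic monodromy group has the same
identity component.

By Drinfeld \cite[Theorem 1.4.1]{Dr}, the $\ell$-adic pro-semisimple
completions of $\pi_1(\mathbb G_{m,\F_q})$, for all $\ell\ne p$, come from a
single group over $\overline{\mathbb Q}$, compatibly with component groups and
Frobenius classes. Hence $\varphi$ has an $\ell'$-adic companion $\varphi'$ with
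values in $G$. Compatible local systems on a curve have equal traces on inertia
groups \cite[9.8]{D1}. So $\varphi'$ is counted by the sum for $\ell'$.

Suppose two such companions are conjugate on $\pi$. Their centralizers are
finite, so they are conjugate over a finite extension of $\F_q$. By Drinfeld's
theorem the original local systems are then conjugate. This gives one
inequality between the sums, and symmetry gives the other.
\end{proof}

This argument controls only traces at $\infty$. We therefore need the first of
the following two statements as well as the second.

\medskip
(A) {\it For every $\rho'\in\mathcal R$, the parameter $\rho'_{\mathrm{ad}}$ is
conjugate to a translate of $\rho_{\mathrm{ad}}$.}

(B) {\it For some $s$ of finite order prime to $p$, we have
$\nu_\ell(\rho,\theta(s))\le1$.}

\begin{corollary}\label{reduce}
If (A) and (B) hold, then Theorem \ref{main} (i) and (ii) hold for $\rho$ and
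all $\tau$.
\end{corollary}

\begin{proof}
By (A), the terms of the sum in Proposition \ref{comp} are equal. So
$\nu_\ell(\rho,\theta(s))$ is independent of $\ell$. By Proposition
\ref{deform}, it does not change when the $\ell$-part of $s$ is removed.
Treating the prime factors of the order of $s$ in turn, we find that it is
independent of $s$. It is at least $1$ because $\varphi_0$ exists, and at most
$1$ by (B). Finally, the semisimple part of $\tau(\gamma)$ is congruent to an
element of finite order prime to $p$. Apply Proposition \ref{deform} once more.
\end{proof}

\section{Classical groups}

Let $G$ be $\mathrm{SL}_n$, $\mathrm{Sp}_n$, or $\mathrm{Spin}_n$ with $n\ge7$.
Let $V$ be its standard representation, of dimension $n$, and put
$e=\dim\End_I(V)$. For a representation $U$ of $I$ with finite image,
$\Sw(U)$ is the integral over $v>0$ of the average of $\dim U-\tr x$ over
$x\in I^v$. So
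$$\delta(U):=\Sw(\mathrm{Sym}^2U)-\Sw(\wedge^2U)$$
is the same integral for $\dim U-\tr x^2$. Hence $\delta(U)\ge0$, with equality
exactly when $I^+$ acts through a group killed by $2$. If $p$ is odd, then
$\delta(U)=\Sw(U)$. Put $\delta=\delta(V)$.

In the orthogonal case $(\wedge^2V)^I=0$. So $V$ is a sum of $e$ distinct
irreducible orthogonal representations of $I$.

\begin{lemma}\label{delta}
Let $U$ be orthogonal of dimension $n\ge7$, with
$\Sw(\wedge^2U)=\lfloor n/2\rfloor$. Then $\delta(U)\le2$. If all irreducible
constituents of $U$ are orthogonal of odd dimension, then $\delta(U)=0$.
\end{lemma}

\begin{proof}
For an orthogonal matrix $x$ of finite order, Cauchy--Schwarz gives
$(\tr x)^2\le n(n+\tr x^2)/2$. Hence
$$\dim\wedge^2U-\tr\wedge^2x\ge(n-2)(n-\tr x^2)/4,$$
and $\delta(U)\le2n/(n-2)<3$.

An irreducible self-dual representation of odd dimension has an odd number of
$I^+$-constituents, all conjugate and of odd dimension. So they are self-dual.
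They are then trivial if $p$ is odd, and quadratic characters if $p=2$.
\end{proof}

\begin{lemma}\label{typeD}
If $G=\mathrm{Spin}_n$ with $n\ge8$ even, then $V$ has an $I$-stable line.
\end{lemma}

\begin{proof}
Suppose not. We have $\Sw(\End V)=n+\delta\le n+2$.

First let $e\ge2$, with constituents $V_i$ of dimensions $n_i\ge2$. Applying
(\ref{chi}) to $\varphi_0$ gives $\Sw(\End V_i)\ge n_i-1$. Cauchy--Schwarz for
characters of the ramification groups gives
$$\Sw(V_i\otimes V_{i'})\ge\frac{n_in_{i'}}2
\left(\frac{n_i-1}{n_i^2}+\frac{n_{i'}-1}{n_{i'}^2}\right)
\ge\frac{n_i+n_{i'}}4.$$
The last inequality is strict unless $n_i=n_{i'}=2$. Summing, we get
$$\Sw(\End V)\ge n-e+(e-1)n/2\ge n+3e-4.$$
This forces $e=2$ and $n_1=n_2=2$, contrary to $n\ge8$.

Now let $e=1$ and $p$ be odd. Since $\dim(\End V)^t\equiv n\bmod2$, parity in
(\ref{chi}) shows that $\delta$ is odd. So $\Sw(V)=\delta=1$. Then the slopes
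of $\End V$ are at most $1/n$, contrary to $\Sw(\End V)=n+1$.

Finally let $e=1$ and $p=2$. Under $I^+$, the space $V$ is a sum of an odd
number $c$ of distinct irreducible orthogonal representations $U_i$. Their
common dimension $q\ge2$ is a power of $2$. In particular $\delta>0$. By Lemma
\ref{basic}, $\bigoplus\mathfrak{so}(U_i)$ has conductor $q/2$. Hence
$$\Sw\Big(\bigoplus_{i\ne i'}\Hom(U_i,U_{i'})\Big)=(c-1)q,\qquad
\Sw\Big(\bigoplus_i\End U_i\Big)=q+\delta.$$
By Cauchy--Schwarz the first number is at least $c-1$ times the second. So
$c=1$. Thus $n$ is a power of $2$, $V$ is irreducible under $I^+$, and
$\g^P=0$. Apply Lemma \ref{dich} to $\g$.

If $\g^Z$ is abelian, then it is zero and $\lambda=1/(n-1)$. By Lemma
\ref{rational}, $P$ is abelian. Its projective representation $V$ defines a
nonzero $t$-invariant alternating form on $P$. So $-1$ is a power of $2$ modulo
$n-1$. This is false for $n\ge8$.

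Otherwise $\n=[\g^Z,\g^Z]$ satisfies $a(\n)>n-2$. Decompose $V$ into isotypic
components under the preimage of $Z$. This writes $\g^Z$ as a sum of $b$ copies
of $\mathfrak{so}_u$, $\mathfrak{sp}_u$ or $\mathfrak{gl}_u$, with $u\ge2$ and
$bu\le n$. They are permuted transitively by $P$, so $b$ is a power of $2$. As
$t$ has odd order and acts linearly on $V$, a power of $t$ fixing a copy acts
on it by an inner automorphism. If $b=1$, then $u\le n/2$ and
$a(\n)\le u+1\le n-2$. If $b>1$, then $t$ has at least two orbits on the
copies, and $a(\n)\le b(u+1)/2\le3n/4\le n-2$. Both are contradictions.
\end{proof}

\begin{proposition}\label{classical}
For classical $G$, (A) holds, and (B) holds with $s=1$.
\end{proposition}

\begin{proof}
Isomorphic semisimple representations with values in $\mathrm{SL}_n$,
$\mathrm{Sp}_n$ or $\mathrm O_n$ are conjugate in that group. We may replace
$\mathrm O_n$ by $\mathrm{SO}_n$ if there is an orthogonal summand of odd
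dimension. Together with Lemma \ref{typeD}, this proves (A).

Let $\varphi,\varphi'$ be extensions with regular unipotent monodromy at $0$.
Put $\chi=\chi(\Hom(V_\varphi,V_{\varphi'}))=\chi(\End V_\varphi)$. In types
$A$, $B$, $C$, the element $\gamma$ has one Jordan block, so $V_\varphi$ and
$V_{\varphi'}$ are irreducible. We have
$$\chi=2\ \ (\text{type }A),\qquad \chi=1+e-\delta\ \ (\text{type }B),\qquad
\chi=e+\delta\ \ (\text{type }C).$$
These are positive, by Lemma \ref{delta} in type $B$. So
$V_\varphi\cong V_{\varphi'}$ by (\ref{chi}).

In type $D$ the Jordan blocks have sizes $n-1$ and $1$, and
$\chi=2+e-\delta$. We have $e\ge2$ by Lemma \ref{typeD}. If $e=2$, both
constituents have odd dimension and $\delta=0$. So $\chi>2$ in all cases, and
$V_\varphi$ is reducible. Thus $V_\varphi=U\oplus\det U$ with $U$ irreducible of
rank $n-1$, and likewise $V_{\varphi'}=U'\oplus\det U'$. Since $\chi>0$, they
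have a common constituent. If $\det U\cong\det U'$, then $U$ and $U'$ have the
same local monodromy, and $\Sw(\wedge^2U)=n/2-1$ by Lemma \ref{basic}. The
computation for type $B$ then gives $U\cong U'$. So $V_\varphi\cong V_{\varphi'}$
in either case.

This finishes types $A$ and $C$. For spin groups we may now assume
$\varphi'=\eta\varphi$ with $\eta$ central and quadratic. Both are unipotent at
$0$, so $\eta$ is a character of $\pi_1(\mathbb A^1)$ and has $p$-power order.
By Lemma \ref{twist} it is unramified at $\infty$, hence trivial.
\end{proof}

\section{Local monodromy for exceptional groups}

From now on $G$ is exceptional, so $h+1$ is one of the primes $7,13,19,31$. Put
$\m=[\g^Z,\g^Z]$, and let $K$ be its centralizer in $\Gad$.

\begin{proposition}\label{structure}
One of the following holds.

(T) $\g^Z$ is a tame Cartan subalgebra, $\lambda=1/h$, and $p\nmid h$.

(J) $\g^Z=0$, $\lambda=1/(h+1)$, and $p\ne h+1$.

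(M) $\m$ is generated by a root subsystem, has the single slope
$\lambda'=\Sw(\m)/\dim\m$, and occurs in the following table. The center of
$\g^Z$ is tame, and $Z$ is the $p$-torsion subgroup of $K$.
$$\begin{array}{c|c|c|c|c|c|c||c}
G&p&\m&\Sw(\m)&K&\lambda&\lambda'&V\\ \hline
G_2&3&A_2&1&\mu_3&1/6&1/8&7=1+2\cdot3\\
F_4&2&D_4&2&\mu_2^2&1/12&1/14&26=2+3\cdot8\\
E_6&2&D_4&2&\Gm^2&1/12&1/14&27=3+3\cdot8\\
E_7&2&7A_1&1&\mu_2^3&3/56&1/21&56=0+7\cdot8\\
E_7&3&E_6&4&\Gm&1/18&2/39&56=2+2\cdot27\\
E_8&3&4A_2&1&\mu_3^2&7/216&1/32&248=32+8\cdot27
\end{array}$$
The last column is explained after the proof.
\end{proposition}

\begin{proof}
Apply Lemma \ref{dich} to $\g$. If $\g^Z$ is a Cartan subalgebra, then $P$ lies
in its torus, so $p\nmid h$ by Lemma \ref{denom}(i). If $\g^Z=0$, then $Z$ lies
in no torus, so $p\le5$ \cite{G}. Otherwise we get a proper subalgebra $\n$
with $a(\n)>h$.

By Lemma \ref{basic}, some $t$-orbit of simple ideals of $\n$ has
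$c\dim X/d>h$. Here $X$ is the type of the ideals, $c$ is their number, and $d$
is the number of $t$-orbits on their nodes. For $X$ of rank at most $8$ we
always have $\dim X/d\le4\rk X$. So the orbit has rank greater than $h/4$. This
rank is therefore $r$ for $G_2,F_4,E_8$, and at least $r-2$ for $E_6,E_7$.

We claim that $\n$ is generated by a root subsystem. Only the case $\n=\m$ in
$E_6$ or $E_7$ needs proof. The group $Z$ lies in the centralizer $L$ of a
maximal torus of the centralizer of $Z$. This is a Levi subgroup of $\Gad$ of
semisimple rank at most $2$. Nonzero coweights of $E_6$ and $E_7$ have squared
length at least $4/3$. Every nontrivial coweight class of $A_1$, $2A_1$ or
$A_2$ has a representative of squared length at most $1$. So the derived group
of $L$ is a product of special linear groups. Centralizers of semisimple
elements in $L$ are then Levi subgroups of the same kind. By induction $Z$ lies
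in a maximal torus, which proves the claim.

So $t$ acts on the diagram of $\n$ through $W$. Among the subsystems given by
the Borel--de Siebenthal algorithm, the orbits with $c\dim X/d>h$ are those in
the table, together with $3A_2\subset E_7$ with $d=1$. Here we use that $E_6$
contains no $5A_1$ or $2A_3$, and that an element of $W(E_6)$ preserving a base
of $2A_2$ or $3A_2$ permutes it with order at most $3$. In each case no root is
orthogonal to the orbit, so the orbit is all of $\n$.

For $3A_2\subset E_7$ the order of $t$ is divisible by $6$, so $p\ge5$. But
this subsystem is the set of roots trivial on a $p$-group or on a torus, while
its lattice has index $3$ in an $E_6$ lattice. This is impossible. The Levi
alternative of Lemma \ref{dich}(ii) would require $28/2=76/6$ or $78/4=132/7$.
So $\n=\m$.

The center of $\g^Z$ has dimension at most $2$ and slopes less than $1/2$, so
it is tame. Hence $\lambda=(r-\Sw(\m))/(\dim\g-\dim\g^Z)$. When $K$ is finite,
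each of its characters occurs in $\g$, so $Z=K$. When $K$ is a torus, $t$ acts
on it with order $3$ or $2$, and Lemma \ref{denom}(ii) gives $p=2$ or $3$
respectively. In both cases $t$ acts irreducibly on the $p$-torsion of $K$.

It remains to find the slopes of $\m$. Suppose $\m$ is $A_2$, $D_4$ or $E_6$.
Then $h_\m=1/\lambda$, so in Lemma \ref{dich} the algebra $\m_1$ is not a Cartan
subalgebra. By the argument above, a proper subalgebra with $a(\n)>h_\m$
produced by that lemma comes from a subsystem. The only candidate is
$3A_2\subset E_6$ with $d=1$, and it is excluded because $p=3$. So $\m_1=0$.

Suppose $\m$ is $7A_1$ or $4A_2$. The number of factors is prime to $p$, so $P$
preserves each factor. The wild part of $\m$ has conductor $1$, so it is
irreducible. Its dimension exceeds $1/\lambda$ and is divisible by the number
of factors. So it is all of $\m$.
\end{proof}

In case (M), let $M\subset G$ be the connected subgroup with Lie algebra $\m$.
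Let $V$ be a nontrivial representation of $G$ of least dimension. It is
faithful. The last column records the standard decomposition
$$V=V_0\oplus V_1\oplus\cdots\oplus V_c$$
under $M$. The $V_i$ with $i\ge1$ are distinct irreducible $M$-modules. They
are preserved by $I^+$ and permuted transitively by $t$. The group $M$ acts
trivially on $V_0$, except that $V_0=\m$ for $E_8$. For $i\ne i'$, the space
$\Hom(V_i,V_{i'})$ has no $Z$-invariants.

Except in the row $(E_7,2)$, the center of $G$ has order prime to $p$. Then the
slopes of $V$ are at most $\lambda$, and $V/V_0$ has the single slope $\lambda$.
In particular $V_0$ is tame when $G\ne E_8$.

\begin{lemma}\label{irred}
In case (M), each $V_i$ with $i\ge1$ is irreducible under $I^+$.
\end{lemma}

\begin{proof}
For $G_2$ and $E_8$ this follows from Lemma \ref{denom}(i).

Suppose $\m=D_4$ or $E_6$, and put $l=7$ or $13$ respectively. If the $V_i$ are
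reducible, then by Lemma \ref{denom}(i) each has two constituents of dimension
$4$, or three of dimension $9$. Let $y$ generate a Sylow $l$-subgroup of
$\rho(I)$. It preserves each isotypic component of each $V_i$. So the
irreducible constituents of $V$ under $\rho(I^+)\langle y\rangle$ have dimension
less than $l-1$. By It\^o's theorem \cite[14.6]{I}, a finite solvable linear
group of degree less than $l-1$ has a normal Sylow $l$-subgroup. Hence $y$ is
central in $\rho(I)$, and all irreducible representations of $\rho(I)$ have
degree prime to $l$. But $l$ divides the denominator of $\lambda'$.

Suppose $\m=7A_1$. By Lemma \ref{rational}, the image $\bar P$ of $P$ in
$\mathrm{PGL}_2^7$ is elementary abelian. Each factor defines a projective
representation of $\bar P$, whose class is an alternating form. The sum of the
seven forms is $t$-invariant. It vanishes, because $-1$ is not a power of $2$
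modulo $21$. Now $V_i$ is the tensor product of three of these representations,
and the product of the other four is a summand of $\g/\m$. These two projective
representations have the same class. As $\bar P$ is abelian, their irreducible
constituents have the same dimension. It is divisible by $8$, since
$\lambda=3/56$.
\end{proof}

We need the following consequence of the classification of elementary abelian
subgroups.

\begin{lemma}\label{jordan}
Let $A\subset\Gad$ be an elementary abelian $p$-group with $\g^A=0$. Suppose an
element $y$ of order a power of $h+1$ normalizes $A$ and fixes only its
identity. Then $(G,|A|)$ is one of
$$(G_2,2^3),\quad(F_4,3^3),\quad(E_6,3^3),\quad(E_8,2^5),\quad(E_8,5^3).$$
In each case $A$ is unique up to conjugacy, its centralizer $C$ is a finite
$p$-group, and its normalizer induces $\mathrm{SL}(A)$. For $E_6$, the group
$C$ has order $3^6$, and its center, derived group and Frattini subgroup all
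equal $A$.
\end{lemma}

\begin{proof}
Nontoral elementary abelian $p$-subgroups are classified in \cite{G},
\cite[\S8]{AGMV} and \cite{Y}. They occur only for $p=2$, for $p=3$ and
$G\ne G_2$, and for $p=5$ and $G=E_8$. Their ranks are at most $9$, $5$ and $3$
respectively, and at most $3$ in $G_2$. The rank of $A$ is a multiple of the
order of $p$ modulo $h+1$. This leaves the five cases listed.

In the first, second and last cases there is only one class of nontoral
subgroups. For $E_6$, the group $A$ has no nonzero $y$-invariant alternating
form. So its preimage in $G$ is abelian, and the action of $y$ splits off the
center. The simply connected group has only one class of nontoral subgroups of
order $3^3$. In the fourth case $y$ permutes the involutions of $A$
transitively, so they all have trace $-8$ on $\g$. There is only one class of
such subgroups of order $2^5$. Thus $A$ is the Jordan subgroup of the given
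order, whose centralizer and normalizer are given in \cite[Theorem 1]{CLSS}.
\end{proof}

\begin{proposition}\label{A}
Statement (A) holds for exceptional $G$.
\end{proposition}

\begin{proof}
The parameters $\rho$ and $\rho'$ define the same quotient $\Gamma$ of $I$ and
have the same slopes. So they fall under the same case. We work in $\Gad$.

{\it Case (T).} This is the situation studied in \cite{GR}. We may assume that
both send $P$ into the same maximal torus $T$. Then $\rho(\sigma)$ lifts an
elliptic element $w\in W$ with $w^h=1$. By Lemma \ref{rational}, $\rho|_{I^+}$
is given by a vector $X\in X_*(T)\otimes k$ on which no root vanishes. It
satisfies $wX=\zeta X$, where $\zeta$ is a primitive $h$-th root of unity
depending only on $\sigma$. As $p\nmid h$, the vector $X$ lifts to a regular
eigenvector in characteristic $0$. By \cite[4.2]{Sp}, such $w$ form one
conjugacy class, and the eigenspace is a line. Translations multiply $X$ by
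arbitrary scalars. So we may assume that $\rho$ and $\rho'$ agree on $I^+$ and
have the same $w$. Any two lifts of an elliptic element are $T$-conjugate.

{\it Case (J).} By Lemmas \ref{rational} and \ref{jordan},
$\Gamma=\F_q\rtimes\mu_{h+1}$ is the group of a cover $u^{h+1}=x$,
$y^q-y=bu$. We may assume $\rho(P)=\rho'(P)=A$. For $c\in\F_q^\times$, the map
$(x,u,y)\mapsto(c^{h+1}x,cu,cy)$ lies over a translation and induces
multiplication by $c$ on $P$. Since
$\mathrm{GL}(A)=\mathrm{SL}(A)\cdot\F_q^\times$, we may assume that $\rho$ and
$\rho'$ agree on $P$. Then $\rho(t)$ and $\rho'(t)$ differ by an element of the
$p$-group $C$. They are $C$-conjugate by the Schur--Zassenhaus theorem.

{\it Case (M).} Each subsystem in the table is unique up to $W$, so we may
assume that $\rho$ and $\rho'$ have the same $\m$. Let $N$ be its normalizer.
We first find an element of $N$ that intertwines the two actions of $\Gamma$ on
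$\m$. When $\m$ is simple, $N\to\Aut(\m)$ is surjective, so any equivariant
isomorphism of Lie algebras suffices.

(a) Let $\m$ be a sum of copies of $\mathfrak{sl}_p$. By Lemma \ref{rational},
the stabilizer of a factor acts on it through
$\F_{p^2}\rtimes\F_{p^2}^\times$. Match factors for $\rho$ and $\rho'$ by their
$P$-characters. Up to conjugacy, $\mathrm{PGL}_p$ has one elementary abelian
$p$-subgroup without fixed vectors in $\mathfrak{sl}_p$. For $p=2,3$ its
normalizer in $\Aut(\mathfrak{sl}_p)$ is $\F_p^2\rtimes\mathrm{GL}_2(\F_p)$. So
the two actions on a factor are isomorphic. Inducing, we get an equivariant
isomorphism $\alpha$ of $\m$.

For $7A_1$ and $4A_2$ we must check that $\alpha$ comes from $N$. The center of
the simply connected group of $\m$ is the $\langle t\rangle$-module
$\F_2[t]/(t^7-1)$ or $\F_3[t]/(t^4+1)$. It is multiplicity free, so the kernel
of its map onto $Z$ is determined by the abstract module $Z$. Hence $\alpha$
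lifts to an automorphism of the image of $M$ in $\Gad$. Up to an inner
automorphism it normalizes a maximal torus, and it induces an isometry of the
$E_7$ or $E_8$ root lattice. Such an isometry lies in $W$.

(b) Let $\m=D_4$, and let $\Gamma'=P\langle t^3\rangle$ be the stabilizer of
$V_1$. The $M$-invariant forms on $V_1,V_2,V_3$ span a three-dimensional
representation of $I$. Its slopes are at most $\lambda$, so it is tame. By
Lemma \ref{irred}, $\m$ is therefore the orthogonal Lie algebra of the unique
$I^+$-invariant form on $V_1$. An isomorphism of the $I$-modules defined by $V$
thus gives a $\Gamma'$-equivariant isomorphism $\alpha$ of $\m$. The
automorphism $\alpha^{-1}\rho'(t)\alpha\rho(t)^{-1}$ commutes with $\Gamma'$.

We show that the centralizer of $\Gamma'$ in $\Aut(\m)$ is trivial. It is
finite. An element of prime order in it fixes a proper nonzero $\Gamma'$-stable
subalgebra. The slope of $\m$ under $\Gamma'$ is $3/14$, so this subalgebra has
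dimension $14$. The only fixed subalgebra of that dimension is of type $G_2$.
It fixes a unique line in $V_1$, contrary to Lemma \ref{irred}.

(c) Let $\m=E_6$, and let $A$ be the last ramification group of the image of
$\Gamma$ in $\Aut(\m)$. Since $\lambda'=2/39$, Lemmas \ref{denom}(ii) and
\ref{jordan} show that $A$ is the Jordan subgroup. We may assume it is the same
for $\rho$ and $\rho'$. The image of $P$ lies in $C$. It has order at least
$27^2$ by Lemma \ref{irred}, so it equals $C$.

The $13$-part of $t$ acts nontrivially on $C/A$, so $t$ acts there with order
$13$ or $26$. Order $13$ would give a wild representation of dimension $13$,
whose slope would exceed $\lambda$. So the order is $26$ and the determinant is
$-1$. Hence the normalizer of $A$ in $\Aut(\m)$ maps onto $\mathrm{GL}(C/A)$
with kernel $C$. After conjugation, $\rho$ and $\rho'$ induce the same map
$P\to C/A$. By Schur--Zassenhaus we may also assume that they agree on $t$. On
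$P$ they then differ by a $t$-equivariant homomorphism $C/A\to A$. This is
zero, since $t^{13}$ acts as $-1$ on $C/A$ and trivially on $A=[C,C]$.

In all rows we may now write $\rho'=z\rho$ for a cocycle $z:\Gamma\to K$. The
group $P$ acts trivially on $K$, and $t$ acts with order $2,3,3,7,2,8$ in the
six rows. This order is less than $1/\lambda$. If $z|_P$ were nontrivial,
$\Gamma$ would have a wild irreducible representation of dimension less than
$1/\lambda$, which is impossible. So $z|_P=1$. Finally, $x\mapsto xt(x)^{-1}$ is
surjective on $K$, by Lemma \ref{denom}(ii) if $K$ is finite and because
$\g^\Gamma=0$ if $K$ is a torus. So $z$ is a coboundary.
\end{proof}

\section{Proof of the main theorem}

\begin{proposition}\label{B}
Statement (B) holds for exceptional $G$.
\end{proposition}

\begin{proof}
We normalize all extensions to be equal to $\rho$ on $I$.

{\it Cases (T) and (J).} Take $s=\varphi_0(\gamma)$. By Lemma \ref{rational},
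the $\Gamma$-cover $Y\to\mathbb P^1$ has genus $0$. For any extension $\varphi$
over $\theta(s)$, the pullback of $\varphi_{\mathrm{ad}}$ to $Y$ is everywhere
unramified, hence trivial. So $\varphi_{\mathrm{ad}}$ factors through $\Gamma$,
onto which $I$ surjects. Thus $\varphi=\eta\varphi_0$ with $\eta$ central. The
character $\eta$ is unramified at $\infty$ and tame at $0$, so it is trivial.

{\it Case (M), $G\ne E_6$.} Let $s$ be the image of an element of order $h+1$
under the principal $\mathrm{SL}_2$. It is regular, and each $(h+1)$-th root of
unity is an eigenvalue of $s$ on $\g$ with multiplicity $r$. Let $\varphi$ and
$\varphi'$ be extensions over $\theta(s)$.

We first show that $\varphi(\pi)$ and $M$ generate a Zariski dense subgroup of
$G$. Let $\mathfrak h$ be the Lie algebra of its closure. The tame part of $\g$
is zero, except for one quadratic character in the row $(E_7,3)$. So no twist
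of $\mathfrak h$ by a Kummer character of order dividing $h+1$ has
$I$-invariants. By (\ref{chi}), each eigenvalue of $\gamma$ on $\mathfrak h$
has multiplicity at most $\Sw(\mathfrak h)$. Hence $U=\g/\mathfrak h$ satisfies
$$\dim U\ge(h+1)\Sw(U).$$
But $U$ is a quotient of $\g/\m$, and $\lambda>1/(h+1)$. So $U=0$ outside the
row $(E_7,3)$. In that row $U$ is an $M$-module, so a nonzero wild part would
have dimension $n\ge27$, and then $n+1<19n/18$. So $\dim U\le1$, and again
$\mathfrak h=\g$.

Next we bound $\chi(\End V_\varphi)$ from below. All slopes of $\End V$ are at
most $\lambda$. The group $K$ acts on $V_i$ by scalars, so for $i\ge1$ the
slopes of $\End V_i$ are at most $\lambda'$. Writing $v_i=\dim V_i$, we get
$$\Sw(\End V)\le\lambda\Big((\dim V)^2-\sum_{i\ge0}v_i^2\Big)
+\lambda'\sum_{i\ge1}(v_i^2-1)+\Sw(\End V_0).$$
The last term is at most $31$ for $E_8$, and is zero otherwise.

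Under the principal $\mathrm{SL}_2$ we have $26=17+9$ and $56=28+18+10$. So the
eigenvalues of $s$ on $V$ all have multiplicity $1$ for $G_2$, $2$ for $F_4$,
and $8$ for $E_8$. For $E_7$, the eigenvalue $1$ has multiplicity $2$ and the
other eighteen have multiplicity $3$. We obtain the following table.
$$\begin{array}{c|c|c|l}
(G,p)&\dim(\End V)^s&\dim\End_I(V)\ge&\Sw(\End V)\le\\ \hline
(G_2,3)&7&2&5+2=7\\
(F_4,2)&52&3&40+\lfloor189/14\rfloor=53\\
(E_7,2)&166&1&144+21=165\\
(E_7,3)&166&3&93+\lfloor2912/39\rfloor=167\\
(E_8,3)&1984&2&1771+182+31=1984
\end{array}$$
In every row $\chi(\Hom(V_\varphi,V_{\varphi'}))=\chi(\End V_\varphi)\ge2$. So
there is a nonzero $\pi$-map $f:V_\varphi\to V_{\varphi'}$.

The map $f$ commutes with $\rho(I)$. It preserves $V_0$, and by Lemma
\ref{irred} it is scalar on each $V_i$ with $i\ge1$. For $E_8$ it is also scalar
on $V_0=\m$, which is irreducible under $I$. Hence $f$ commutes with $M$. The
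closed subgroup
$$\{(g,g')\in G\times G: fg=g'f\}$$
therefore surjects onto the first factor, by the density proved above. So
$\ker f$ is $G$-stable, $f$ is invertible, and $fGf^{-1}=G$. These groups have
no outer automorphisms, so $\varphi$ and $\varphi'$ are conjugate.

{\it Case (M), $G=E_6$.} Take $s=1$. A regular unipotent element has three
Jordan blocks on $V$, and $\Sw(V)=2$. So $\chi(V_\varphi)>0$, and every
extension $\varphi$ fixes a nonzero vector of $V^I\subset V_0$. The space $V_0$
is a sum of three weight lines permuted cyclically by $t$. The invariant cubic
form restricts to the product of the three coordinates. Thus $V^I$ is a line on
which the cubic form is nonzero. Its pointwise stabilizer $H$ is of type $F_4$,
and all the extensions take values in $H$. By Lemma \ref{basic}, $\rho$ is a
simple wild parameter for $H$. We have proved (A) and (B) for $F_4$. So the
extensions are conjugate by Corollary \ref{reduce}.
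\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For simply connected $G$, (i) and (ii) follow from Corollary \ref{reduce} and
Propositions \ref{classical}, \ref{A} and \ref{B}.

In general, let $\tilde G$ be the simply connected cover. The groups $\pi$ and
$I$ have cohomological dimension $1$. So $\rho$ lifts to a simple wild
parameter $\tilde\rho$, and every $G$-local system lifts to $\tilde G$. Choose a
tame lift $\tilde\tau$ of $\tau$. Then (i) follows from the case of $\tilde G$.

For (ii), let $\varphi$ have local monodromy $(\tau,\rho)$. A lift of $\varphi$
has local monodromy $(\tilde\tau\eta_0,\tilde\rho\eta_\infty)$, where $\eta_0$
and $\eta_\infty$ take values in $\ker(\tilde G\to G)$. By Kummer and
Artin--Schreier--Witt theory, some character of $\pi$ restricts to $\eta_0$ on
$I_0$ and has the same $p$-part as $\eta_\infty$ on $I$. After twisting, we may
assume that $\eta_0=1$ and that $\eta_\infty$ is tame. By Lemma \ref{twist} the
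lift now has local monodromy $(\tilde\tau,\tilde\rho)$, so it is unique. This
proves (ii), and (iii) is a special case.
\end{proof}

\end{document}
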